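# A Subexponential Protocol for Matchgate Fidelity Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a protocol that estimates the entanglement fidelity between an $n$-qubit matchgate circuit and an arbitrary noisy implementation, to any fixed additive error, with $\exp(O(\sqrt n\log n))$ shots. It uses the same Pauli preparations and measurements as the $O(4^n/\sqrt n)$-shot protocol of Burkat and Strelchuk, and the same $O(n^3)$ classical time per sample. We prove that it is optimal among protocols that keep one parity per shot, as direct fidelity estimation does. The logarithm of the best worst-case shot count is $d\ln(n/d)+O(d)$, where $d$ is the approximate degree of the $n$-bit AND function. For constant-depth circuits, keeping all single-qubit outcomes lowers the count to $\exp(\Theta(n^{1/3}))$ at small fixed error, which is again optimal. The general protocol extends to circuits with $O(\sqrt n)$ non-matchgates at the same scaling.

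## I. Introduction

The fidelity of an implemented circuit with its ideal version is a basic measure of hardware quality. Direct fidelity estimation (DFE) [2] obtains it using only single-qubit preparations and measurements, and assumes nothing about the form of the noise. Its cost is independent of system size for Clifford circuits, but exponential in general.

Matchgate circuits (MGCs) describe free fermions and include the native $XY(\theta)$ gates of several architectures. Burkat and Strelchuk [1] showed that the classical sampling step of DFE is efficient for these circuits. Their expected shot count at error $\epsilon$ and failure probability $\delta$ is

$$O\left(\frac1{\epsilon^2\delta}+\frac{4^n\ln(1/\delta)}{\sqrt n\,\epsilon^2}\right). \tag{1}$$

Recent bounds on Pauli shadows [3, 4] lower the base of this exponential. To our knowledge, no subexponential guarantee was known for general MGCs under arbitrary noise with Pauli state preparation and measurement (SPAM).

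We reduce the shot count to

$$(Cn/d)^d\ln(1/\delta),\qquad d=\Theta\big(\sqrt{n\ln(1/\epsilon)}\big), \tag{2}$$

where $C$ is an absolute constant. The cost in (1) comes from the large central blocks of the matchgate superoperator, and we show that these never need to be measured. Complete positivity makes the block overlaps the moments of a probability distribution, whose mass at zero is the fidelity. The outermost $O(d)$ moments determine that mass to within $\epsilon$.

Theorem 2 proves (2) and a matching lower bound in the measurement model of [1]. Theorem 3 settles the cost for constant-depth circuits when all outcomes are kept. It also rules out a polynomial protocol with Pauli SPAM and one use of the circuit per shot. Our approach draws on approximate inclusion–exclusion [6], and is closest to the moment-based fidelity bounds of Li, Gühne and He [5], which we discuss in Section VI.

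## II. Preliminaries

*Channel Fidelity.* Let $\mathcal U$ be the channel of a unitary $U$, and let $\mathcal E$ be any $n$-qubit channel. As in [1], SPAM is ideal and every use of the device applies the same $\mathcal E$. If the error channel $\mathcal N=\mathcal E\circ\mathcal U^{-1}$ has Kraus operators $E_a$, the entanglement fidelity is

$$F=4^{-n}\sum_a|\mathrm{Tr}\,E_a|^2.$$

*Matchgate Superoperators.* The Jordan–Wigner generators are $c_{2j-1}=Z_1\cdots Z_{j-1}X_j$ and $c_{2j}=Z_1\cdots Z_{j-1}Y_j$. For $I\subseteq[2n]$, let $\mathbb P_I$ be the Pauli string proportional to $\prod_{i\in I}c_i$, and call $|I|$ its degree. A channel has the real Pauli–Liouville matrix

$$\chi_{\mathcal E}(I,J)=2^{-n}\,\mathrm{Tr}\big(\mathbb P_I\,\mathcal E(\mathbb P_J)\big),$$

which is orthogonal for a unitary channel.

An MGC acts as $Uc_iU^\dagger=\sum_jR_{ji}c_j$ with $R\in SO(2n)$, and every such $R$ occurs. We use two facts from [1, Theorems 1 and 2]. First,

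$$\chi_{\mathcal U}(I,J)=\pm\,\delta_{|I|,|J|}\det R_{I,J},$$

where the sign comes from the Jordan–Wigner phases. Second, for any $I$, a determinantal point process samples $J$ with probability $\chi_{\mathcal U}(I,J)^2$ in time $O(n^3)$.

We write $s_k$ for an upper bound on the number of non-zero entries in a row of degree $k$. For MGCs we take $s_k=\binom{2n}{k}$.

*Shots.* A shot prepares a product of single-qubit Pauli eigenstates, applies $\mathcal E$ once, and measures each qubit along a Pauli axis. A *full-record protocol* may choose the inputs and axes freely and use all outcomes.

A *parity shot* with setting $(I,J)$ prepares a uniformly random element of a product eigenbasis of $\mathbb P_J$ and measures $\mathbb P_I$. It keeps only the product $B=\pm1$ of the input eigenvalue and the outcome, so that $\mathbb E B=\chi_{\mathcal E}(I,J)$. A *parity protocol* uses only these bits, but may choose settings adaptively and process the data in any way. The protocol of [1] is of this kind.

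*Approximate Degree.* Let $d=d(n,\epsilon)$ be the least degree of a real polynomial $r$ with

$$|r(0)-1|\le\epsilon,\qquad |r(t)|\le\epsilon\quad(t=1,\dots,n). \tag{3}$$

This is the $\epsilon$-approximate degree of AND on $n$ bits. For $2^{-n}\le\epsilon\le1/3$, it is known that $d=\Theta(\sqrt{n\ln(1/\epsilon)})$ [7].

*Error Weights.* Define the block overlaps

$$\lambda_k=\binom{2n}{k}^{-1}\sum_{|I|=k}\sum_J\chi_{\mathcal U}(I,J)\,\chi_{\mathcal E}(I,J).$$

For a set $\sigma\subseteq[2n]$ of size $w$, let $\kappa_k(w)$ be the average of $(-1)^{|\sigma\cap I|}$ over all $I$ of size $k$. This normalised Kravchuk polynomial has degree $k$ in $w$. Its definition gives

$$\kappa_{2n-k}(w)=(-1)^w\kappa_k(w),\qquad \mathbb E\,\kappa_k(W)=x^k\ \text{ for } W\sim\mathrm{Bin}\big(2n,\tfrac{1-x}2\big). \tag{4}$$

The next lemma is a form of the Kravchuk relation for matchgate-twirled noise [8]. No twirl is applied in our protocol.

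**Lemma 1.** *For any $\mathcal U$ and $\mathcal E$ there is a random variable $w\in\{0,\dots,2n\}$ with $F=\Pr(w=0)$ and $\lambda_k=\mathbb E\,\kappa_k(w)$ for all $k$.*

*Proof.* Expand $E_a=\sum_Pe_{aP}P$ in Pauli strings. By trace preservation, the numbers $\sum_a|e_{aP}|^2$ form a probability distribution. Draw an error $P$ from it, so that $F=\Pr(P=\mathbb 1)$.

Let $\sigma$ index the generators that anticommute with $P$, and put $w=|\sigma|$. Only the identity string commutes with all generators, so $F=\Pr(w=0)$. Orthogonality of Pauli strings gives

$$\sum_J\chi_{\mathcal U}(I,J)\chi_{\mathcal E}(I,J)=\chi_{\mathcal N}(I,I)=\mathbb E\,(-1)^{|\sigma\cap I|}. \tag{5}$$

Averaging over $|I|=k$ completes the proof. ∎

## III. Filtered Matchgate Fidelity Estimation

A *filter* is a function $f(w)=\sum_{k=0}^{2n}a_k\kappa_k(w)$ with real coefficients. We define its bias and cost by

$$\eta=\max_{w\in\{0,\dots,2n\}}|f(w)-\delta_{w,0}|,\qquad \Lambda=\sum_k|a_k|\sqrt{s_k}.$$

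Minimising $\Lambda$ subject to a bound on $\eta$ is a linear program with $O(n)$ variables and constraints. One solution serves all $n$-qubit MGCs.

> **Algorithm 1: Filtered Fidelity Estimation**
>
> *Inputs:* the device $\mathcal E$, the matrix $R$, parameters $\epsilon,\delta$, and a filter with $\eta<\epsilon$.
>
> Collect $\lceil8\ln(1/\delta)\rceil$ batches of $\lceil4\Lambda^2/(\epsilon-\eta)^2\rceil$ independent samples, each obtained as follows.
>
> 1. Draw $k$ with probability $q_k=|a_k|\sqrt{s_k}/\Lambda$.
> 2. Draw $I$ uniformly among the subsets of $[2n]$ of size $k$.
> 3. Draw $J$ with probability $\chi_{\mathcal U}(I,J)^2$.
> 4. Take one parity shot with setting $(I,J)$, obtaining $B$.
> 5. Record $\tilde X=a_kB/\big(q_k\,\chi_{\mathcal U}(I,J)\big)$.
>
> *Output:* the median $\tilde F$ of the batch means.

**Theorem 1.** *For every channel $\mathcal E$, Algorithm 1 satisfies $|\tilde F-F|\le\epsilon$ with probability at least $1-\delta$. For an MGC, each sample takes $O(n^3)$ classical time.*

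*Proof.* Averaging over $B$, $J$, $I$ and $k$ in turn gives

$$\mathbb E\tilde X=\sum_ka_k\lambda_k=\mathbb Ef(w),$$

which is within $\eta$ of $F$ by Lemma 1. In the second moment, the probability of $J$ cancels the squared denominator, so

$$\mathbb E\tilde X^2\le\sum_{k:\,a_k\ne0}\frac{a_k^2s_k}{q_k}=\Lambda^2.$$

By Chebyshev's inequality, a batch mean differs from $\mathbb E\tilde X$ by more than $\epsilon-\eta$ with probability at most $1/4$. By Hoeffding's inequality, at least half of the batches do so with probability at most $\delta$. The classical cost is that of the sampler and one determinant. ∎

The unbiased filter $a_k=4^{-n}\binom{2n}k$ has $\Lambda^2\le4^{-n}\binom{4n}{2n}=O(4^n/\sqrt n)$, by Cauchy–Schwarz. Thus Algorithm 1 recovers (1) as a special case, with a shot count fixed in advance. We next show how much a small bias saves.

## IV. Optimal Shot Counts

The upper bound uses filters supported on the outermost blocks. Write $\|r\|$ for the maximum of $|r|$ on the real interval $[0,n]$.

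**Lemma 2.** *Let $r$ be a polynomial of degree at most $\ell$, with $1\le\ell\le n$. There is a filter equal to $r(w/2)$ for even $w$ and to zero for odd $w$. It has $a_k=0$ for $\ell<k<2n-\ell$, and*

$$\sum_k|a_k|\le4(1+\sqrt2)^\ell\,\|r\|.$$

*If $|r|\le1$ at the integers $0,\dots,n$, then $\|r\|\le(4e)^\ell$.*

The proof is in Appendix A. The lower bound uses moment matching, a standard method in statistical estimation [9].

**Lemma 3.** *Let $\epsilon\le1/3$. Partition $[2n]$ into $n$ pairs, and let $b(I)$ count the pairs with exactly one member in $I$. Suppose that $\chi_{\mathcal U}(I,J)^2\le\gamma$ whenever $b(I)\ge d$. Then any parity protocol that achieves error $\epsilon$ with probability $2/3$ for every $\mathcal E$ needs at least $1/(72\gamma)$ shots.*

*Proof.* At least one shot is needed, so we may assume $\gamma\le3/4$. No polynomial of degree below $d$ satisfies (3). Linear programming duality therefore gives a function $\psi$ on $\{0,\dots,n\}$ with

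$$\sum_t|\psi(t)|=1,\qquad\psi(0)>\epsilon,\qquad\sum_t\psi(t)\,t^j=0\quad(0\le j<d).$$

Since $d\ge1$, the functions $p_\pm=2\max(\pm\psi,0)$ are probability distributions. Their moments agree below order $d$.

Define $\mathcal E_\pm=\mathcal N_\pm\circ\mathcal U$ as follows. The channel $\mathcal N_\pm$ draws $t\sim p_\pm$, selects $t$ distinct pairs uniformly, and conjugates by the product of their generators. The two fidelities are $p_+(0)>2\epsilon$ and $p_-(0)=0$, so the protocol distinguishes the channels with probability $2/3$.

Both $\mathcal N_\pm$ are Pauli channels, so

$$\chi_{\mathcal E_\pm}(I,J)=\chi_{\mathcal N_\pm}(I,I)\,\chi_{\mathcal U}(I,J).$$

A selected pair flips the sign of $\mathbb P_I$ exactly when it is counted by $b(I)$. For fixed $t$, the mean sign is thus a Kravchuk polynomial of degree $b(I)$ in $t$. Settings with $b(I)<d$ therefore have identical statistics under the two channels.

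For any other setting, the two means $x,y$ of $B$ satisfy $x^2,y^2\le\gamma$. The relative entropy of the outcomes is at most their chi-squared divergence,

$$\frac{(x-y)^2}{1-y^2}\le16\gamma.$$

By the chain rule, the transcripts of $M$ adaptive shots have relative entropy at most $16\gamma M$. Their total variation distance is at least $1/3$, so Pinsker's inequality gives $16\gamma M\ge2/9$. ∎

To apply Lemma 3 we need a rotation with small minors. Appendix B shows that the discrete Hartley transform is one.

**Lemma 4.** *For $N\ge32$ there is an explicit $H\in SO(N)$ whose $k\times k$ minors satisfy*

$$(\det H_{I,J})^2\le\min\{2k^*/N,\ 3/4\}^{k^*},\qquad k^*=\min\{k,N-k\}.$$

*Moreover, for all $x>0$ and $j\ge d\ge1$,*

$$\min\{j/x,\ 3/4\}^j\le(4d/x)^d. \tag{6}$$

Let $M(n,\epsilon)$ be the least number of shots such that every $n$-qubit MGC has a parity protocol achieving error $\epsilon$, with probability $2/3$, for every $\mathcal E$.

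**Theorem 2.** *There is an absolute constant $C$ such that, for $n\ge16$ and $2^{-n}\le\epsilon\le1/3$,*

$$\frac1{72}\left(\frac n{4d}\right)^d\le M(n,\epsilon)\le\left(\frac{Cn}d\right)^d.$$

*For $\delta\le1/3$, Algorithm 1 achieves failure probability $\delta$ with at most $(Cn/d)^d\ln(1/\delta)$ shots. In particular, for fixed $\epsilon$,*

$$M(n,\epsilon)=n^{(1/2+o(1))d}=\exp\big(\Theta(\sqrt n\log n)\big).$$

*Proof.* For the upper bound, we first make room for statistical error. Suppose $d<n$, and let $r_0$ of degree $d$ satisfy (3). Put

$$\tau=\frac{\epsilon}{1-\epsilon}\Big(1-\frac1n\Big),\qquad r(t)=\frac{(1-t/n)\,r_0(t)}{(1+\tau)\,r_0(0)}.$$

On $\{0,\dots,n\}$ we have $|r|\le1$, and $r$ differs from $\delta_{t,0}$ by at most

$$\frac{\tau}{1+\tau}=\epsilon-\frac{\epsilon}{n(1+\tau)}\le\epsilon-\frac\epsilon{2n}.$$

If $d=n$, take instead $r(t)=\prod_{j=1}^n(1-t/j)$, which has no error. In both cases the degree is $\ell=\min\{d+1,n\}$. Since $4e(1+\sqrt2)<27$, Lemma 2 gives a filter with

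$$\epsilon-\eta\ge\frac{\epsilon}{2n},\qquad\sum_k|a_k|\le4\cdot27^\ell. \tag{7}$$

On its support, $s_k\le\binom{2n}\ell\le2n(2en/d)^d$. Also $\ln(n/\epsilon)=O(d)$, because $d=\Omega(\sqrt{n\ln(1/\epsilon)})$ and $\ln(1/\epsilon)\le n$. Hence

$$\Lambda^2/(\epsilon-\eta)^2\le2^{O(d)}(n/d)^d,$$

and Theorem 1 gives the upper bound.

For the lower bound, take $R=H$ from Lemma 4 with $N=2n$, and pair the two generators of each qubit. Since $b(I)\le\min\{|I|,2n-|I|\}$, inequality (6) with $x=n$ shows that Lemma 3 applies with $\gamma=(4d/n)^d$. ∎

Each pair in this proof multiplies to a single-qubit $Z$, up to phase. The lower bound therefore holds even if the noise is promised to be correlated dephasing.

## V. Shallow Circuits and Full Measurement Records

A parity shot discards most of its outcomes. For shallow circuits we can determine how much they are worth. Depth here counts layers of disjoint nearest-neighbour matchgates and $Z$ rotations on a line.

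**Theorem 3.** *Let $\epsilon,\delta\le1/3$ and $L=\ln(2/\epsilon)\le n/8$.*

*(a) Every MGC of depth $D\ge1$ has a non-adaptive full-record protocol that achieves error $\epsilon$ and failure probability $\delta$, for every $\mathcal E$, with*

$$\exp\big(O(D^{8/3}n^{1/3}L^{2/3})\big)\ln(1/\delta)$$

*shots.*

*(b) For $\epsilon$ below an absolute constant and $n$ large, every full-record protocol with this guarantee for the depth-one circuit $U_0=(e^{-i\pi Z/8})^{\otimes n}$ needs $\exp(\Omega(n^{1/3}L^{2/3}))$ shots. This holds even for adaptive protocols.*

*Proof.* Part (a) is proved in Appendix C.

For (b) we use the population recovery bound of De, O'Donnell and Servedio [10, Theorem 1.1], at correlation $1/\sqrt2$. Let $p$ be an unknown distribution on $\{0,1\}^n$. A sample $\tilde x$ is formed by drawing $x\sim p$ and flipping each bit independently with probability $(1-1/\sqrt2)/2$. In the stated range of parameters, estimating $p(0^n)$ to error $\epsilon$ requires $\exp(\Omega(n^{1/3}L^{2/3}))$ samples.

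Let $\mathcal E$ apply $U_0$ and then $\prod_jZ_j^{x_j}$, with $x\sim p$. Its fidelity is $p(0^n)$. Given $x$, the qubits evolve independently. If qubit $j$ is prepared or measured along $Z$, its outcome distribution does not depend on $x$. Otherwise its outcome has mean $\pm(-1)^{x_j}/\sqrt2$ with a known sign, so it is distributed as $\pm(-1)^{\tilde x_j}$. One sample $\tilde x$ therefore simulates any shot, and the lower bound transfers. ∎

With generators paired by qubit, $U_0$ has $\chi_{\mathcal U_0}(I,J)^2\le2^{-b(I)}$. By Lemma 3, parity protocols need $2^d/72=\exp(\Omega(\sqrt n))$ shots for this circuit. Full records thus give a superpolynomial saving over every parity protocol.

We have not determined the full-record cost at unrestricted depth. At small fixed error, Theorems 2 and 3 place it between $\exp(\Omega(n^{1/3}))$ and $\exp(O(\sqrt n\log n))$.

## VI. Comparison to Existing Methods

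The table lists worst-case shot counts under arbitrary noise, at small fixed error and fixed confidence. The shadow bounds were stated for states. We apply them to the $4^n$-dimensional Choi state, whose Pauli measurements can be simulated by full-record shots.

| Method | Circuits | Data kept | Shots |
|---|---|---|---|
| DFE [2] | all | parity | $O(4^n)$ |
| Burkat and Strelchuk [1] | MGCs | parity | $O(4^n/\sqrt n)$ |
| Burkat and Strelchuk [1] | $XY$, Givens | parity | $O(4^n/n)$ |
| Pauli shadows [3] | all | full record | $o(4^{0.9675n})$ |
| Pauli shadows, as reported in [4] | all | full record | $O(4^{0.7716n})$ |
| **Theorem 2** | MGCs | parity | $\exp(\Theta(\sqrt n\log n))$ |
| **Theorem 3** | constant-depth MGCs | full record | $\exp(\Theta(n^{1/3}))$ |

These comparisons are asymptotic. Our constants are large and unoptimised, and we report no simulations.

Other methods change the task or the resources. Matchgate benchmarking [12] tolerates SPAM errors, but estimates noise averaged over the group. Matchgate shadows [13] estimate fidelities with Gaussian states in polynomial time, using entangling measurement circuits. Fermionic witnesses [14] give one-sided fidelity bounds, and Gaussian-state certification [15] returns a pass or fail decision. Flammia and O'Donnell [11] introduced population recovery into the estimation of Pauli errors, where the target is the identity and the cost is polynomial.

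### A. Moments and the Fidelity

Li, Gühne and He [5] bound state fidelities from selected moments of generalised stabilisers. They use the Kravchuk structure and a linear program over weight distributions, and they consider both low and near-maximal orders. In their examples, the number of moments is chosen numerically for a given noise model. Our filters are dual to a program of this type. We add a guarantee for every channel, a bound on the cost of the filter for every MGC, and a matching lower bound.

Fawzi, Oufkir and Salzmann [16] characterise fidelity estimation from binary measurements through a smoothed $\ell_1$ norm of the target, in a black-box model. Theorem 2 shows that for matchgates such smoothing turns an exponential cost into a subexponential one. This is consistent with the growth of DFE cost with nonstabiliserness [17], which concerns the standard estimator.

### B. The XY Group

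For circuits of $XY(\theta)$ gates, or of Givens rotations, $R$ splits after reordering as $\tilde R\oplus\tilde R'$. Here $\tilde R\in SO(n)$ is arbitrary, and $\tilde R'$ differs from it by row and column signs [1]. This sparsity saves a factor of $\sqrt n$ in [1], but it does not change the leading term of the optimal exponent.

To see this, take even $n\ge32$, set $\tilde R=H$, and pair the generators within each summand. A non-zero minor of $R$ is a product of two minors of $H$, up to sign. If these have parameters $k_1^*,k_2^*$ in Lemma 4, then $j=k_1^*+k_2^*\ge b(I)$, and the squared product is at most $\min\{2j/n,3/4\}^j$. Inequality (6) and Lemma 3 give a lower bound of $(n/8d)^d/72$ shots. The optimal parity count for both subgroups therefore has logarithm $d\ln(n/d)+O(d)$.

## VII. Beyond Matchgates

*Clifford Sandwiches.* For a target $V_2UV_1$ with Clifford circuits $V_1,V_2$, we use the substitution of [1]. Prepare eigenstates of $V_1^\dagger\mathbb P_JV_1$ and measure $V_2\mathbb P_IV_2^\dagger$, keeping their signs. This is a parity shot for $\mathcal V_2^{-1}\circ\mathcal E\circ\mathcal V_1^{-1}$, whose fidelity with $\mathcal U$ is the desired one. The shot count is unchanged.

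*Doped Circuits.* We can also allow non-matchgates anywhere inside the circuit.

**Corollary 1.** *Let $U$ consist of matchgates and $m$ arbitrary parity-preserving nearest-neighbour gates, such as $\mathrm{CZ}$, $\mathrm{SWAP}$ or $\mathrm{fSim}(\theta,\phi)$. In the parameter range of Theorem 2, its fidelity can be estimated with*

$$2^{O(d)}S\ln(1/\delta)\ \text{ parity shots},\qquad S=\sum_{j\le d+1+2m}\binom{2n}j.$$

*Proof.* Each additional gate is an even polynomial in the four generators of its two qubits. It commutes with all other generators and with the product of these four. Conjugation thus preserves the spaces of local degree $0$, $2$ and $4$, and can mix only local degrees $1$ and $3$. The total degree changes by at most two.

Every row used by the filter (7) therefore has at most $S$ non-zero entries. Lemma 1 and the error bound of Theorem 1 hold for any unitary, and we apply them with $s_k=S$ on these rows. ∎

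A sampled row can be computed gate by gate, in time polynomial in $S$ and the circuit size. At fixed error, the shot count remains $\exp(O(\sqrt n\log n))$ for $m=O(\sqrt n)$. It is subexponential whenever $m=o(n)$.

## VIII. Examples

### A. A Closed-Form Filter

The linear program can be avoided. With $T_\ell$ the Chebyshev polynomial, take

$$r(t)=T_\ell\Big(\frac{n+1-2t}{n-1}\Big)\Big/\,T_\ell\Big(\frac{n+1}{n-1}\Big),\qquad\ell=\Big\lceil\tfrac12\sqrt n\,\ln\frac4\epsilon\Big\rceil,$$

and suppose $\ell\le n$. The denominator equals $\cosh\big(\ell\ln\frac{\sqrt n+1}{\sqrt n-1}\big)$, which is at least $\frac12e^{2\ell/\sqrt n}$. Hence $\eta\le\epsilon/2$ and $\|r\|=1$. Lemma 2 gives

$$\Lambda^2\le16\cdot6^\ell\binom{2n}\ell,$$

which already yields $\exp(O(\sqrt n\log n))$ shots at fixed error.

### B. Circuits with Few Faults

Suppose faults occur independently at locations in an MGC, with expected total number $\mu$. Suppose also that each fault is a quadratic monomial, such as $Z_j$ or $X_jX_{j+1}$.

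Matchgates preserve degree, so a run with $N$ faults contributes an even Kraus operator of degree at most $2N$ to $\mathcal N$. An even monomial anticommutes with exactly the generators it contains. Hence $w$ is even and $w/2\le N$.

Use $r(t)=\prod_{j=1}^\ell(1-t/j)$ with $\ell\le n$. At integers $t\ge1$ it equals $(-1)^\ell\binom{t-1}\ell$, so

$$|\mathbb E\tilde X-F|\le\mathbb E\binom N{\ell+1}\le\frac{\mu^{\ell+1}}{(\ell+1)!}.$$

This bound can replace $\eta$ in Theorem 1. Since $\|r\|\le n^\ell/\ell!$, Lemma 2 gives $\Lambda^2\le16(12n^3)^\ell/(\ell!)^3$. For fixed $\mu$ and $\epsilon$, a constant $\ell$ suffices, and the shot count is polynomial in $n$.

The noise assumption need not be trusted. For every channel, $\mathbb E\tilde X\ge F$ when $\ell$ is even and $\mathbb E\tilde X\le F$ when $\ell$ is odd, as in the Bonferroni inequalities. Two consecutive values of $\ell$ therefore always give a valid confidence interval. The assumption only ensures that it is short.

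## Appendix A: Filter Coefficients

We prove Lemma 2. Expand $r(w/2)=\sum_{k\le\ell}b_k\kappa_k(w)$. By (4), the filter

$$f=\sum_{k\le\ell}\frac{b_k}2(\kappa_k+\kappa_{2n-k})$$

has the required values and support, and $\sum_k|a_k|\le\sum_k|b_k|$.

Put $Q(x)=\sum_kb_kx^k$. By (4), $Q(x)=\mathbb E\,r(W/2)$ with $W\sim\mathrm{Bin}(2n,\frac{1-x}2)$. Thus $|Q|\le\|r\|$ on $[-1,1]$, and each Chebyshev coefficient of $Q$ has modulus at most $2\|r\|$. The recurrence $T_{j+1}=2xT_j-T_{j-1}$ shows that the absolute values of the monomial coefficients of $T_j$ sum to at most $(1+\sqrt2)^j$. Therefore

$$\sum_k|b_k|\le2\|r\|\sum_{j=0}^\ell(1+\sqrt2)^j\le4(1+\sqrt2)^\ell\|r\|.$$

For the last claim, interpolate $r$ at $0,h,\dots,\ell h$, where $h=\lfloor n/\ell\rfloor\ge n/(2\ell)$. Lagrange's formula gives

$$\|r\|\le\sum_{j=0}^\ell\frac{n^\ell}{h^\ell\,j!\,(\ell-j)!}\le\frac{(4\ell)^\ell}{\ell!}\le(4e)^\ell.\qquad∎$$

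## Appendix B: Minors of the Hartley Matrix

We prove Lemma 4. The matrix

$$H_{ab}=N^{-1/2}\big(\cos(2\pi ab/N)+\sin(2\pi ab/N)\big),\qquad a,b\in\mathbb Z_N,$$

is orthogonal. Negate one row if necessary to make its determinant $1$. Complementary minors of an orthogonal matrix have equal modulus, so it suffices to treat $1\le k\le N/2$. The empty minor is $1$, and we read the bound at $k^*=0$ as $1$.

The arithmetic–geometric mean inequality for squared singular values gives

$$(\det H_{I,J})^2\le\big(\|H_{I,J}\|_F^2/k\big)^k.$$

Since $H_{ab}^2=(1+\sin(4\pi ab/N))/N$, we have $\|H_{I,J}\|_F^2/k\le2k/N$.

For the second bound, let $\Omega_{ab}=e^{4\pi iab/N}$. Each row of $\Omega\Omega^\dagger$ has at most two non-zero entries, each equal to $N$. Thus $\Omega$ has operator norm at most $\sqrt{2N}$, and the sum of its entries over $I\times J$ has modulus at most $k\sqrt{2N}$. It follows that

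$$\|H_{I,J}\|_F^2/k\le k/N+\sqrt{2/N}\le3/4.$$

It remains to prove (6). The function $j\mapsto(j/x)^j$ decreases on $(0,x/e]$, which settles the case $j\le x/e$. For $j>x/e$,

$$(3/4)^j\le e^{-x/10}\le\Big(\frac{10d}{ex}\Big)^d\le(4d/x)^d,$$

where the middle step uses $y^de^{-y}\le(d/e)^d$. ∎

## Appendix C: The Shallow-Circuit Protocol

We prove Theorem 3(a). We estimate a generating function of the error on a short arc of the unit circle, and then continue it to the origin. Short arcs play the same role in population recovery [10].

*Local Generators.* Put $g_1=X_1$, $g_{2j}=Z_j$ and $g_{2j+1}=X_jX_{j+1}$, for indices up to $2n$. Then $g_1=c_1$ and $g_i\propto c_{i-1}c_i$ for $i>1$, so these operators generate all Pauli strings up to phase. For $A\subseteq[2n]$, let $P_A$ be the Pauli string proportional to $\prod_{i\in A}g_i$.

For the random error of Lemma 1, set $\xi_i=-1$ if it anticommutes with $g_i$, and $\xi_i=1$ otherwise. Let $v$ count the negative signs. The polynomial $G(z)=\mathbb Ez^v$ satisfies $G(0)=F$ and $|G|\le1$ on the unit disc. For $|\theta|\le1$,

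$$G(e^{i\theta})=e^{in\theta}\cos^{2n}(\theta/2)\sum_A\big(-i\tan(\theta/2)\big)^{|A|}\ \mathbb E\prod_{j\in A}\xi_j. \tag{8}$$

*One Shot.* Independently on each qubit $j$, choose an input axis with probabilities $q_X=q_Y=1/(4D)$ and $q_Z=1-1/(2D)$. Prepare its eigenstate with a uniformly random eigenvalue $u_j$. After applying $\mathcal E$, measure along a uniformly random axis, obtaining $o_j$.

Define two product linear functionals $\alpha=\bigotimes_j\alpha_j$ and $\beta=\bigotimes_j\beta_j$, with $\alpha_j(\mathbb 1)=\beta_j(\mathbb 1)=1$. For $Q\in\{X,Y,Z\}$, set

- $\alpha_j(Q)=u_j/q_Q$ if the input axis is $Q$, and zero otherwise;
- $\beta_j(Q)=3o_j$ if the measured axis is $Q$, and zero otherwise.

These are the usual classical-shadow estimators. If $\rho$ is the input state, then $\mathbb E[\alpha(O)\rho]=O/2^n$ and $\mathbb E[\beta(O)\mid\rho]=\mathrm{Tr}(O\,\mathcal E(\rho))$ for every operator $O$. The real number $\omega(A)=\beta(P_A)\,\alpha(U^\dagger P_AU)$ therefore satisfies, as in (5),

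$$\mathbb E\,\omega(A)=2^{-n}\mathrm{Tr}\big(P_A\,\mathcal N(P_A)\big)=\mathbb E\prod_{j\in A}\xi_j.$$

Put $\Xi(y)=\sum_Ay^{|A|}\omega(A)$. By (8),

$$\hat G(\theta)=e^{in\theta}\cos^{2n}(\theta/2)\ \Xi\big(-i\tan(\theta/2)\big)$$

is an unbiased estimator of $G(e^{i\theta})$. We now bound it for every possible record.

*Locality.* Set $\Delta=4D+2$. The light cones of $g_i$ and $g_j$ are disjoint when $|i-j|>\Delta$. Hence

$$\omega(A\cup A')=\omega(A)\,\omega(A')\quad\text{if }\mathrm{dist}(A,A')>\Delta. \tag{9}$$

Weight each Pauli string by the product of $1/q_Q$ over its non-identity letters $Q$. Let $\|O\|_*$ be the weighted $\ell_1$ norm of the Pauli coefficients of $O$. Then $|\alpha(O)|\le\|O\|_*$. The norm is submultiplicative, as one checks on single letters using $q_X=q_Y\le q_Z$.

Each $U^\dagger c_iU$ is a unit-norm combination of at most $\Delta$ generators, all on qubits within distance $D$ of the qubit of $c_i$. Thus $U^\dagger g_iU$ has Pauli coefficients of total modulus at most $\Delta$. Each of its strings has at most two letters $X$ or $Y$, and at most $2D$ letters $Z$. Since $q_Z^{-2D}\le4$, we obtain $\|U^\dagger g_iU\|_*\le64D^2\Delta$. Together with $|\beta(P_A)|\le9^{|A|}$, this gives

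$$|\omega(A)|\le\Gamma^{|A|},\qquad\Gamma=576D^2\Delta. \tag{10}$$

*A Zero-Free Disc.* Let $K=3e\Delta\Gamma=O(D^4)$. We show that $\Xi(y)\ne0$ for $|y|\le1/K$, using Dobrushin's induction for polymer models [18].

Let $\Xi_i$ be the sum restricted to $A\subseteq[i]$, with $\Xi_i=1$ for $i\le0$. We claim that

$$|\Xi_i|\ge\frac\Delta{\Delta+1}\,|\Xi_{i-1}|>0$$

for all $i\le2n$. This is clear for $i\le0$. Assume it holds below $i$.

Call a non-empty set a *run* if its consecutive gaps are at most $\Delta$. Splitting the last maximal run from each set containing $i$, and using (9), gives

$$\Xi_i-\Xi_{i-1}=\sum_{\text{runs }A:\ \max A=i}y^{|A|}\,\omega(A)\ \Xi_{\min A-\Delta-1}.$$

There are at most $\Delta^{k-1}$ such runs of size $k$. For each, the last index lies at most $k\Delta$ below $i-1$. The induction hypothesis then gives $|\Xi_{\min A-\Delta-1}|\le e^k|\Xi_{i-1}|$. By (10),

$$|\Xi_i-\Xi_{i-1}|\le|\Xi_{i-1}|\sum_{k\ge1}\Delta^{k-1}(e\Gamma|y|)^k\le\frac{|\Xi_{i-1}|}{2\Delta},$$

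which proves the claim.

We can therefore factor $\Xi(y)=\prod_{j=1}^{2n}(1+\zeta_jy)$ with $|\zeta_j|\le K$. The sum $\sum_j\zeta_j=\Xi'(0)$ is real. For purely imaginary $y$,

$$|\Xi(y)|^2\le\exp\Big(2\,\mathrm{Re}\Big(y\sum_j\zeta_j\Big)+|y|^2\sum_j|\zeta_j|^2\Big)\le e^{2nK^2|y|^2}.$$

Consequently

$$|\hat G(\theta)|\le e^{nK^2\theta^2}\qquad(|\theta|\le1). \tag{11}$$

*Continuation to the Origin.* We use Carleman's formula [19]. Put $\theta_0=\big(L/(nK^2)\big)^{1/3}\le1$. On $[-\pi,\pi]$, let $\varphi(\theta)=L(\pi/\theta_0-1)$ for $|\theta|\le\theta_0$, and $\varphi(\theta)=-L$ elsewhere. Define

$$h(z)=\exp\left(\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{i\theta}+z}{e^{i\theta}-z}\,\varphi(\theta)\,d\theta\right).$$

This function is bounded and analytic in the disc, with boundary modulus $e^\varphi$ almost everywhere. As $\varphi$ has mean zero, $h(0)=1$. Hence

$$F=\frac1{2\pi}\int_{-\pi}^\pi G(e^{i\theta})\,h(e^{i\theta})\,d\theta.$$

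The region $|\theta|>\theta_0$ contributes at most $e^{-L}=\epsilon/2$ in modulus.

For each shot, draw $\theta$ uniformly from $[-\theta_0,\theta_0]$ and record

$$\tilde X=\frac{\theta_0}{\pi}\,\mathrm{Re}\big[h(e^{i\theta})\,\hat G(\theta)\big].$$

Its mean is within $\epsilon/2$ of $F$. By (11),

$$|\tilde X|\le\exp\big(\pi L/\theta_0+nK^2\theta_0^2\big)\le\exp\big(5(nK^2)^{1/3}L^{2/3}\big).$$

By Hoeffding's inequality, the average of

$$O\Big(\epsilon^{-2}\exp\big(10(nK^2)^{1/3}L^{2/3}\big)\ln(1/\delta)\Big)$$

samples is within $\epsilon/2$ of this mean with probability at least $1-\delta$. Since $L\le n$, the factor $\epsilon^{-2}$ is absorbed into the exponential. Finally, $K^{2/3}=O(D^{8/3})$. ∎

*Classical Cost.* The letter of $P_A$ on qubit $j$ depends only on which of $2j-1,2j,2j+1$ belong to $A$. Thus $\sum_Ay^{|A|}\beta(P_A)P_A$ is a matrix product operator of bond dimension two. Conjugating it by $U$ and applying $\alpha$ evaluates $\Xi(y)$ in $n\,2^{O(D)}$ arithmetic operations.
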